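\documentclass[10pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{tw}{Theorem}[section]
\newtheorem{lem}[tw]{Lemma}
\newtheorem{cor}[tw]{Corollary}
\theoremstyle{definition}
\newtheorem{deft}[tw]{Definition}

\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\Vs}{\mathcal{V}}
\newcommand{\bz}{\mathbb{Z}}
\newcommand{\bn}{\mathbb{N}}
\newcommand{\br}{\mathbb{R}}
\newcommand{\bt}{\mathbb{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wh}{\widehat}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}

\begin{document}

\title[Von Neumann's inequality on interior cones]{Von Neumann's inequality and unitary dilations for commuting contractions on interior cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be a $d$-tuple of commuting contractions. It is shown that $T$ satisfies the matrix-valued von Neumann inequality with a constant depending only on $d$ and on the largest ratio of two nonzero exponents within a monomial. The constant does not depend on the degree and is polylogarithmic in that ratio. Consequently, on every closed cone which meets the coordinate hyperplanes only at the origin, the semigroup generated by $T$ is similar to one with a commuting unitary dilation. Applications to the Schur--Agler class and to multi-parameter contraction semigroups are given.
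\end{abstract}

\maketitle

One contraction, or two commuting contractions, can be dilated to commuting unitaries (\cite{Nagy}, \cite{Ando}), and hence satisfy von Neumann's inequality $\|p(T)\|\leq\|p\|_\infty$. For $d\geq3$ commuting contractions both statements fail, as shown by S.\,Parrott (\cite{Parrott}) and N.\,Varopoulos (\cite{Varopoulos}). The problem whether the inequality survives up to a constant depending on $d$ stood for about fifty years (see \cite{Dixon} and Chapter 1 of \cite{Pisier}). Its matrix-valued form is equivalent to asking whether the dilation exists after a similarity.

The strongest positive results known to us are due to M.\,Hartz (\cite{Hartz}). For homogeneous polynomials of degree $n$ he obtained a constant of order $(\log n)^{d-3}$, and arbitrary polynomials cost one more logarithm. In the opposite direction, the recent preprint \cite{Triples} shows that no constant works for all polynomials in three commuting contractions. This leaves the question of what causes the failure. One possible cause is the large number of scales present in a polynomial of high degree. Another is the presence of exponents close to the faces of $\bn_0^d$, that is of monomials in which the variables are raised to powers of very different sizes. The two are separated by posing the classical problem on an \emph{interior cone}
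\[
\Gamma_A=\{\alpha\in\bn_0^d:\ \max_i\alpha_i\leq A\min_i\alpha_i\}.
\]
The factorisation method of V.\,Peller (\cite{Peller}, see also \cite{Haase} and \cite{Hartz}) bounds each dyadic block of a polynomial with exponents in $\Gamma_A$, and so gives a constant of order $\log n$. As far as we know no bound independent of $n$ was available for any $A>1$ and $d\geq3$.

In this paper we solve the problem affirmatively on every interior cone, in any number of variables and in its matrix-valued form. We prove in fact that for all matrix-valued polynomials
\[
\|p(T)\|\leq C_d\,(1+\log A)^d\,\|p\|_\infty,
\]
where $A$ is the largest ratio of two nonzero exponents occurring in one monomial of $p$. The unbounded failure of von Neumann's inequality is therefore due entirely to the faces. In particular, if $P=T_1\cdots T_d$, then $(PT_1,\ldots,PT_d)$ is always jointly similar to a tuple with a commuting unitary dilation. By \cite{Triples} the constant has to tend to infinity with $A$ when $d\geq3$. We do not determine the optimal power of $\log A$, and when $A$ is comparable to the degree the estimate of \cite{Hartz} is better than ours.

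The proof starts from the telescoping sum of defect operators which underlies the Sz.-Nagy--Foias model and G.\,Popescu's Poisson transform (\cite{Nagy}, \cite{Popescu}). In several variables that construction requires positivity of Brehmer type (\cite{Brehmer}). Here we only use the defects $T^{\gamma*}T^\gamma-T^{\delta*}T^\delta$ with $\gamma\leq\delta$, which are always positive. On the Hilbert space defined by such a defect, multiplication by Laurent polynomials behaves like a $^*$-representation, up to errors controlled by the defects near the two ends of the box $[\gamma,\delta]$. The main new step is to replace a vector by a sequence of vectors which can be shifted backwards further and further. Consecutive terms of this sequence differ by square summable amounts, and this makes the errors from all the scales summable.

Section \ref{defect} introduces the defect spaces and contains the estimates at a single scale. The backward extensions are constructed in Section \ref{backward}, and the main inequality is proved in Section \ref{mainsec}. Section \ref{appl} treats dilations, the Schur--Agler class and continuous semigroups.

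Throughout, $e_1,\ldots,e_d$ is the standard basis of $\bz^d$ and $e=e_1+\cdots+e_d$. We order $\bz^d$ componentwise and write $[\gamma,\delta]=\{\alpha\in\bz^d:\gamma\leq\alpha\leq\delta\}$. An integer $s$ used in place of a multi-index stands for $se$. For a Laurent polynomial $u=\sum_\alpha\wh u(\alpha)z^\alpha$ put $\spec u=\{\alpha:\wh u(\alpha)\neq0\}$. If the coefficients are matrices, then $u^*=\sum_\alpha\wh u(\alpha)^*z^{-\alpha}$ and $\|u\|_\infty$ is the supremum norm on $\bt^d$. Scalar products are linear in the first variable. The symbol $C_d$ denotes constants depending only on $d$.

\section{Defect spaces of a commuting tuple of contractions}\label{defect}

Fix commuting contractions $T=(T_1,\ldots,T_d)$ on a Hilbert space $\Hil$. To treat polynomials with coefficients in $M_m$ we replace $\Hil$ by $\mathbb C^m\otimes\Hil$ and $T_i$ by $I\otimes T_i$. Thus $M_m$ is regarded as a unital $^*$-algebra of operators on $\Hil$ commuting with $T$.

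For an $\Hil$-valued polynomial $f$ let $f(T)=\sum_\alpha T^\alpha\wh f(\alpha)\in\Hil$. Given $\gamma\in\bz^d$, denote by $\Vs_\gamma$ the space of $\Hil$-valued Laurent polynomials $f$ for which $z^\gamma f$ is a polynomial, and put
\[
k_\gamma(f,g)=\big\la(z^\gamma f)(T),(z^\gamma g)(T)\big\ra,\qquad f,g\in\Vs_\gamma.
\]
If $\gamma\leq\delta$, then $\Vs_\gamma\subset\Vs_\delta$ and $k_\delta\leq k_\gamma$ on $\Vs_\gamma$, because $T^{\delta-\gamma}$ is a contraction.

\begin{deft}
For $\gamma\leq\delta$ the \emph{defect space} $\Kil[\gamma,\delta]$ is the Hausdorff completion of $\Vs_\gamma$ with respect to the positive form
\[
\la f,g\ra_{[\gamma,\delta]}=k_\gamma(f,g)-k_\delta(f,g).
\]
Its norm is denoted by $\|\cdot\|_{[\gamma,\delta]}$.
\end{deft}

The following properties are immediate and will be used freely.
\begin{enumerate}
\item[(i)] If $[\gamma',\delta']\subset[\gamma,\delta]$, the inclusion $\Vs_\gamma\subset\Vs_{\gamma'}$ induces a contraction $\Kil[\gamma,\delta]\to\Kil[\gamma',\delta']$. We call it the \emph{restriction} and suppress it from the notation.
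\item[(ii)] If $\gamma\leq\beta\leq\delta$, then $\la f,g\ra_{[\gamma,\delta]}=\la f,g\ra_{[\gamma,\beta]}+\la f,g\ra_{[\beta,\delta]}$ for $f,g\in\Kil[\gamma,\delta]$.
\item[(iii)] Multiplication by $z^\nu$ is a unitary from $\Kil[\gamma+\nu,\delta+\nu]$ onto $\Kil[\gamma,\delta]$.
\item[(iv)] The action of $M_m$ on coefficients is a $^*$-representation on $\Kil[\gamma,\delta]$.
\item[(v)] If $\gamma\geq0$, each $h\in\Hil$, viewed as a constant polynomial, defines an element of $\Kil[\gamma,\delta]$ of norm at most $\|h\|$.
\end{enumerate}

\subsection*{Multiplication by Laurent polynomials}

The next lemma rests on the factorisation of \cite{Peller}. The important feature of its second part is that the error involves only neighbourhoods of the two ends of the box.

\begin{lem}\label{local}
Let $r\in\bn_0^d$, let $u$ be an $M_m$-valued Laurent polynomial with $\spec u\subset[-r,r]$, and let $\gamma\leq\delta$.
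\begin{enumerate}
\item[(a)] Multiplication by $u$ extends to an operator $\Kil[\gamma-2r,\delta+2r]\to\Kil[\gamma,\delta]$ of norm at most $3^{d/2}\|u\|_\infty$.
\item[(b)] For $f,g\in\Kil[\gamma-4r,\delta+4r]$,
\begin{align*}
&\big|\la uf,g\ra_{[\gamma,\delta]}-\la f,u^*g\ra_{[\gamma,\delta]}\big|\\
&\qquad\leq2\cdot3^{d/2}\|u\|_\infty\sum_{\theta\in\{\gamma,\delta\}}\|f\|_{[\theta-4r,\theta+4r]}\,\|g\|_{[\theta-4r,\theta+4r]}.
\end{align*}
\end{enumerate}
\end{lem}

\begin{proof}
Put $B=[-2r,r]$ and $B'=[0,r]$, so that $|B|\leq3^d|B'|$. Every $\alpha\in[-r,r]$ has exactly $|B'|$ representations $\alpha=\beta+\beta'$ with $\beta\in B$, $\beta'\in B'$. All sums below run over $B\times B'$.

After reversing one index, the block matrix $(\wh u(\beta+\beta'))$ is a compression of multiplication by $u$ on $L^2(\bt^d;\mathbb C^m)$, so its norm is at most $\|u\|_\infty$. Hence for vectors $x_\beta,y_{\beta'}$ in any Hilbert space carrying a $^*$-representation of $M_m$,
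\begin{equation}\label{hankel}
\Big|\frac1{|B'|}\sum\la\wh u(\beta+\beta')x_\beta,y_{\beta'}\ra\Big|
\leq3^{d/2}\|u\|_\infty\max_\beta\|x_\beta\|\max_{\beta'}\|y_{\beta'}\|.
\end{equation}

(a) Let $f\in\Vs_{\gamma-2r}$ and work in $\Kil[\gamma,\delta+r]$. The vectors $x_\beta=z^\beta f$ have norms at most $\|f\|_{[\gamma-2r,\delta+2r]}$. The functional $x\mapsto\la z^{\beta'}x,uf\ra_{[\gamma,\delta]}$ has norm at most $\|uf\|_{[\gamma,\delta]}$; let $y_{\beta'}$ represent it. The left hand side of \eqref{hankel} is then $\|uf\|_{[\gamma,\delta]}^2$, which proves (a).

(b) By (a) and density it is enough to consider Laurent polynomials. The form $\la\cdot,\cdot\ra_{[\gamma,\delta]}$ is $k_\gamma-k_\delta$, so after a translation it suffices to show that for $f,g\in\Vs_{-4r}$
\begin{equation}\label{oneend}
|k_0(uf,g)-k_0(f,u^*g)|\leq2\cdot3^{d/2}\|u\|_\infty\|f\|_{[-4r,4r]}\|g\|_{[-4r,4r]}.
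\end{equation}
Work in $\Kil[-2r,2r]$. For $\theta\in[-2r,2r]$ both $k_\theta$ and $k_0$ lie between $k_{2r}$ and $k_{-2r}$. Therefore $k_\theta-k_0$ is represented by a selfadjoint contraction $R_\theta$ on $\Kil[-2r,2r]$, and $R_\theta$ commutes with $M_m$.

Put $x_\beta=z^\beta f$ and $y_{\beta'}=z^{-\beta'}g$. Their norms are at most $\|f\|_{[-4r,4r]}$ and $\|g\|_{[-4r,4r]}$ respectively, and
\begin{align*}
k_0(uf,g)&=\frac1{|B'|}\sum k_{\beta'}\big(\wh u(\beta+\beta')x_\beta,y_{\beta'}\big),\\
k_0(f,u^*g)&=\frac1{|B'|}\sum k_{-\beta}\big(\wh u(\beta+\beta')x_\beta,y_{\beta'}\big).
\end{align*}
The difference of these expressions is
\[
\frac1{|B'|}\sum\la\wh u(\beta+\beta')x_\beta,R_{\beta'}y_{\beta'}\ra
-\frac1{|B'|}\sum\la\wh u(\beta+\beta')R_{-\beta}x_\beta,y_{\beta'}\ra.
\]
Two applications of \eqref{hankel} give \eqref{oneend}.
\end{proof}

The operators in (a) are continuous extensions of ordinary multiplication. They are therefore linear in $u$ and compatible with restrictions and with the unitaries in (iii).

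\section{Backward extensions of vectors}\label{backward}

A vector of $\Hil$ belongs only to the spaces $\Kil[\gamma,\delta]$ with $\gamma\geq0$, so near the origin it cannot be multiplied by $u^*$. In this section we construct substitutes for which this is possible.

Fix an integer $L\geq2$ and put $N_j=L^j$ for $j\in\bn_0$. Write $\Kil_j=\Kil[-N_j,N_j]$, with scalar product $\la\cdot,\cdot\ra_j$ and norm $\|\cdot\|_j$.

\begin{deft}
The $j$-th \emph{backward extension} of $g\in\Hil$ is the unique vector $g_j\in\Kil_j$ such that
\begin{equation}\label{ext}
\la v,g_j\ra_j=\la v,g\ra_{[0,N_j]},\qquad v\in\Kil_j.
\end{equation}
\end{deft}

Thus $g_j$ is the image of $g$ under the adjoint of the restriction $\Kil_j\to\Kil[0,N_j]$, and $\|g_j\|_j\leq\|g\|_{[0,N_j]}\leq\|g\|$. The restriction of $g_j$ to $[0,N_j]$ need not equal $g$. For $j\geq1$ set
\[
a_j=\|g\|_{[N_{j-1},N_j]},\qquad
b_j=\big(\|g_j\|_j^2-\|g_j\|_{j-1}^2\big)^{1/2},\qquad
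c_j=\|g_j-g_{j-1}\|_{j-1}.
\]
Note that $b_j^2=\|g_j\|^2_{[-N_j,-N_{j-1}]}+\|g_j\|^2_{[N_{j-1},N_j]}$.

\begin{lem}\label{energy}
For every $g\in\Hil$ we have $\sum_{j\geq1}(a_j^2+b_j^2+c_j^2)\leq5\|g\|^2$.
\end{lem}

\begin{proof}
Take $v=g_j$ in \eqref{ext}, at the levels $j$ and $j-1$, and subtract:
\[
\|g_j\|_j^2-\la g_j,g_{j-1}\ra_{j-1}=\la g_j,g\ra_{[N_{j-1},N_j]}.
\]
The right hand side has modulus at most $a_jb_j$. Consequently
\begin{align*}
b_j^2+c_j^2&=\|g_j\|_j^2-2\re\la g_j,g_{j-1}\ra_{j-1}+\|g_{j-1}\|_{j-1}^2\\
&\leq\|g_{j-1}\|_{j-1}^2-\|g_j\|_j^2+2a_j^2+\tfrac12b_j^2.
\end{align*}
Summing over $j$ gives
\[
\sum_{j\geq1}\big(\tfrac12b_j^2+c_j^2\big)\leq\|g\|_{[0,1]}^2+2\sum_{j\geq1}a_j^2.
\]
It remains to note that $\|g\|_{[0,1]}^2+\sum_ja_j^2\leq\|g\|^2$ by (ii) and (v).
\end{proof}

We will use this estimate in the following form.

\begin{cor}\label{small}
For each $g\in\Hil$ there are numbers $\eps_j(g)\geq0$ $(j\geq6)$ with $\sum_j\eps_j(g)^2\leq C\|g\|^2$, where $C$ is an absolute constant, such that whenever $j-5\leq i\leq l\leq j+2$ each of the quantities
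\[
\|g\|_{[N_{j-5},N_{j+2}]},\qquad\|g_l-g_i\|_i,\qquad
\|g_l\|_{[N_{j-5},N_l]},\qquad\|g_l\|_{[-N_l,-N_{j-5}]}
\]
is at most $\eps_j(g)$.
\end{cor}

\begin{proof}
Put $\eps_j(g)=8\sum_{s=j-4}^{j+2}(a_s+b_s+c_s)$. The bound on $\sum_j\eps_j(g)^2$ follows from Lemma \ref{energy}. The first quantity is at most $\sum_{s=j-4}^{j+2}a_s$. The second is at most $c_{i+1}+\cdots+c_l$, since restrictions are contractive. Each of the last two is at most $\sum_{s=j-4}^l(b_s+\|g_l-g_s\|_s)$, a sum of at most seven terms.
\end{proof}

\section{Von Neumann's inequality for polynomials of bounded eccentricity}\label{mainsec}

\begin{deft}
Let $A\geq1$. A polynomial or power series $p$ has \emph{eccentricity at most $A$} if $\alpha_i\leq A\alpha_l$ for all $\alpha\in\spec p$ and all $i,l$ with $\alpha_l\neq0$.
\end{deft}

We need a standard decomposition of Littlewood--Paley type. Let $\Delta(t)=\max(0,1-|t|)$ and $\varphi(t)=2\Delta(t/2)-\Delta(t)$. Then $\varphi=1$ on $[-1,1]$ and $\varphi=0$ outside $(-2,2)$. For integers $M\geq1$ and $\nu$, the sequences $\Delta((\cdot-\nu)/M)$ and $\varphi(\cdot/M)$ are the Fourier coefficients of a modulated Fej\'er kernel and of a de la Vall\'ee Poussin kernel. As multipliers in any one variable they have norms at most $1$ and $3$ with respect to $\|\cdot\|_\infty$.

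\begin{lem}\label{whitney}
Let $256\leq a\leq b$ be integers and let $q$ be an $M_m$-valued polynomial with $\spec q\subset[a,b]$. Then $q$ is a sum of at most $C_d(1+\log(b/a))^d$ polynomials of the form $z^{2\mu}u$, where $\mu\in\bn^d$, $\|u\|_\infty\leq6^d\|q\|_\infty$, and for some $r\in\bn^d$
\[
\spec u\subset[-r,r],\qquad16r\leq\mu,\qquad a/3\leq\mu_i\leq b\quad(i=1,\ldots,d).
\]
\end{lem}

\begin{proof}
On the positive axis the function $\psi_l(t)=\varphi(t/2^{l+1})-\varphi(t/2^l)$ is supported between $2^l$ and $2^{l+2}$, and $\sum_{l\geq6}\psi_l(t)=1$ for $t\geq128$. Put $\rho=2^{l-5}$ and split $\psi_l$ into the $97$ functions
\[
\psi_l(t)\,\Delta\big((t-\nu)/\rho\big),\qquad\nu=32\rho,33\rho,\ldots,128\rho.
\]
Each is a multiplier of norm at most $6$, supported within distance $\rho$ of the even integer $\nu\geq32\rho$. Apply this partition of unity in every variable, taking $\mu_i=\nu/2$ and $r_i=\rho$, and discard the zero terms. Only $O(1+\log(b/a))$ values of $l$ contribute in each variable. For a nonzero term the number $2\mu_i$ lies within $\mu_i/16$ of a number between $a$ and $b$, which gives the bounds on $\mu_i$.
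\end{proof}

\begin{tw}\label{main}
Let $T=(T_1,\ldots,T_d)$ be commuting contractions and let $p$ be a matrix-valued polynomial of eccentricity at most $A$. Then
\[
\|p(T)\|\leq C_d\,(1+\log A)^d\,\|p\|_\infty.
\]
The constant does not depend on the degree of $p$ or on the size of its coefficients.
\end{tw}

\subsection*{Preliminary reductions}

We may assume that $A$ is an integer and $\|p\|_\infty\leq1$. Group the monomials of $p$ according to the set of variables which occur in them. Each of the $2^d$ groups is a signed sum of at most $2^d$ polynomials obtained from $p$ by setting some variables equal to zero, so it has norm at most $2^d$. Treating each group as a polynomial in its own variables, we reduce to the case $\spec p\subset\Gamma_A\setminus\{0\}$. We use the notation of Section \ref{backward} with
\[
L=256A.
\]

Next we make all exponents large. Given $M\in\bn$, define operators on $\Hil\otimes\ell^2([0,M-1])$ by
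\[
S_i(h\otimes\delta_\beta)=
\begin{cases}
h\otimes\delta_{\beta+e_i}&\text{if }\beta_i<M-1,\\
T_ih\otimes\delta_{\beta-(M-1)e_i}&\text{if }\beta_i=M-1.
\end{cases}
\]
These are commuting contractions with $S_i^M=T_i\otimes I$. Replacing $T$ by $S$ and $p$ by $p(z_1^M,\ldots,z_d^M)$ changes neither side of the inequality and preserves the condition on $\spec p$. We may thus assume that $\alpha_1\geq2N_3$ for all $\alpha\in\spec p$. Finally, by continuity we may assume that $\|T_i\|<1$ for all $i$.

For $j\geq5$ let
\[
p_j=\sum_\alpha\varphi(\alpha_1/N_{j-2})\,\wh p(\alpha)z^\alpha.
\]
Then $\|p_j\|_\infty\leq3$, $p_5=0$, and $p_j=p$ for large $j$. As $\spec p\subset\Gamma_A$ and $L\geq2A$,
\begin{equation}\label{spectra}
\spec p_j\subset[0,N_{j-1}],\qquad\spec(p_j-p_{j-1})\subset[N_{j-4},N_{j-1}]\quad(j\geq6).
\end{equation}
This is the only way in which the cone enters the argument.

\subsection*{Comparison of a vector with its backward extensions}

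Fix $h,g\in\Hil$, with backward extensions $h_j$ and $g_j$. For $j\geq5$ define
\[
Z_j=\la p_jh,g\ra_{[0,N_j]}-\la p_jh_{j+1},g\ra_{[0,N_j]}.
\]
In the first term $p_jh$ is an ordinary $\Hil$-valued polynomial. The second term is defined by Lemma \ref{local}(a) with $r=N_{j-1}$, which also shows that
\begin{equation}\label{easy}
\big|\la p_jh_{j+1},g\ra_{[0,N_j]}\big|\leq C_d\|h\|\|g\|.
\end{equation}

\begin{lem}\label{step}
For all $j\geq6$,
\[
|Z_j-Z_{j-1}|\leq C_d(\log L)^d\,\eps_j(h)\,\eps_j(g).
\]
\end{lem}

\begin{proof}
We write $X\approx Y$ if $|X-Y|\leq C_d\,\eps_j(h)\eps_j(g)$. Put $n=N_{j-5}$ and
\[
x=h-h_{j+1}\in\Kil[0,N_{j+1}],\qquad x'=h_{j+1}-h_j\in\Kil_j,\qquad y=g_{j+2}\in\Kil_{j+2}.
\]
By Corollary \ref{small},
\begin{equation}\label{xsmall}
\|x\|_{[n,N_{j+1}]}\leq2\eps_j(h),\qquad\|x'\|_j\leq\eps_j(h),
\end{equation}
and for $j-5\leq i\leq j+2$
\begin{equation}\label{ysmall}
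\|g\|_{[n,N_{j+2}]},\ \ \|y\|_{[n,N_{j+2}]},\ \ \|y\|_{[-N_{j+2},-n]},\ \ \|y-g_i\|_i\ \leq\ \eps_j(g).
\end{equation}
We have $Z_j-Z_{j-1}=\mathrm{I}-\mathrm{II}+\mathrm{III}$, where
\begin{gather*}
\mathrm{I}=\la p_{j-1}x,g\ra_{[N_{j-1},N_j]},\qquad
\mathrm{II}=\la p_{j-1}x',g\ra_{[0,N_{j-1}]},\\
\mathrm{III}=\big\la(p_j-p_{j-1})h-(p_j-p_{j-1})h_{j+1},\,g\big\ra_{[0,N_j]}.
\end{gather*}

\smallskip\noindent\emph{The first term.}
Apply Lemma \ref{local}(a) to $p_{j-1}$ with $r=N_{j-2}$. As $[N_{j-1}-2r,N_j+2r]\subset[n,N_{j+1}]$, the estimates \eqref{xsmall} and \eqref{ysmall} give $\mathrm{I}\approx0$.

\smallskip\noindent\emph{The second term.}
Keep $r=N_{j-2}$ and put $v=p_{j-1}^*y$. By Lemma \ref{local}(a) we have $p_{j-1}x'\in\Kil_{j-1}$ with $\|p_{j-1}x'\|_{j-1}\leq C_d\eps_j(h)$. We also have $v\in\Kil_{j+1}$ and
\begin{equation}\label{vone}
\|v\|_{[-N_{j+1},-N_{j-1}]}+\|v\|_{[N_{j-1},N_{j+1}]}\leq C_d\eps_j(g).
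\end{equation}
Using successively \eqref{ext}, \eqref{ysmall} and Lemma \ref{local}(b), we obtain
\[
\mathrm{II}=\la p_{j-1}x',g_{j-1}\ra_{j-1}\approx\la p_{j-1}x',y\ra_{j-1}\approx\la x',v\ra_{j-1}.
\]
In the last step the two boxes appearing in the error lie in $[-N_j,-n]$ and in $[n,N_j]$, where $x'$ and $y$ are controlled by \eqref{xsmall} and \eqref{ysmall}.

The definition of the backward extensions of $h$ gives
\[
\la h_{j+1},v\ra_{j+1}-\la h_j,v\ra_j=\la h,v\ra_{[N_j,N_{j+1}]}.
\]
Splitting the two scalar products on the left by (ii) and rearranging, we find
\begin{align*}
\la x',v\ra_{j-1}={}&\la x,v\ra_{[N_j,N_{j+1}]}-\la h_{j+1},v\ra_{[-N_{j+1},-N_j]}\\
&-\la x',v\ra_{[N_{j-1},N_j]}-\la x',v\ra_{[-N_j,-N_{j-1}]}.
\end{align*}
All four terms are $\approx0$ by \eqref{xsmall}, \eqref{vone} and Corollary \ref{small}. Hence $\mathrm{II}\approx0$.

\smallskip\noindent\emph{The third term.}
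By \eqref{spectra} and Lemma \ref{whitney}, $p_j-p_{j-1}$ is a sum of at most $C_d(\log L)^d$ polynomials $w=z^{2\mu}u$ with
\[
\|u\|_\infty\leq C_d,\qquad\spec u\subset[-r,r],\qquad16r\leq\mu,\qquad N_{j-4}/3\leq\mu_i\leq N_{j-1}.
\]
Here $r$ depends on $w$. As $L\geq256$, these inequalities imply
\begin{equation}\label{room}
n\leq\mu-4r,\qquad3\mu+4r\leq N_j.
\end{equation}
It is enough to show that $\la wx,g\ra_{[0,N_j]}\approx0$ for each such $w$.

The box $[\mu-2r,N_j+2\mu+2r]$ is contained in $[n,N_{j+1}]$. By Lemma \ref{local}(a) and (iii), the vector $wx$ is therefore defined in $\Kil[-\mu,N_j]$, and
\begin{equation}\label{wx}
\|wx\|_{[-\mu,N_j]}\leq C_d\eps_j(h).
\end{equation}
This time put $v=w^*y=z^{-2\mu}u^*y\in\Kil_{j+1}$. In the same way, \eqref{room} and \eqref{ysmall} give
\begin{equation}\label{vtwo}
\begin{aligned}
\|v\|_{[-N_{j+1},\mu]}&\leq C_d\|y\|_{[-N_{j+2},-\mu+2r]}\leq C_d\eps_j(g),\\
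\|v\|_{[3\mu,N_{j+1}]}&\leq C_d\|y\|_{[\mu-2r,N_{j+1}]}\leq C_d\eps_j(g).
\end{aligned}
\end{equation}

Since $wx$ restricts to $\Kil_{j-5}=\Kil[-n,n]$, formula \eqref{ext} applies to it. Together with \eqref{wx} and \eqref{ysmall} this yields
\begin{align*}
\la wx,g\ra_{[0,N_j]}&\approx\la wx,g\ra_{[0,n]}=\la wx,g_{j-5}\ra_{[-n,n]}\\
&\approx\la wx,y\ra_{[-n,n]}\approx\la wx,y\ra_{[-\mu,\mu]}.
\end{align*}
Now apply Lemma \ref{local}(b) on the box $[-\mu,\mu]$ to the vectors $z^{2\mu}x$ and $y$. The error involves the norms of $x$ on boxes of radius $4r$ around $\mu$ and $3\mu$, and those of $y$ on boxes of radius $4r$ around $-\mu$ and $\mu$. By \eqref{room} all of these are covered by \eqref{xsmall} and \eqref{ysmall}. Hence
\[
\la wx,y\ra_{[-\mu,\mu]}\approx\la z^{2\mu}x,u^*y\ra_{[-\mu,\mu]}=\la x,v\ra_{[\mu,3\mu]}\approx\la x,v\ra_{[n,N_{j+1}]},
\]
where the last step uses \eqref{xsmall} and \eqref{vtwo}.

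Finally, the definition of the backward extensions of $h$ gives
\[
\la h,v\ra_{[n,N_{j+1}]}=\la h_{j+1},v\ra_{j+1}-\la h_{j-5},v\ra_{j-5},
\]
and therefore
\[
\la x,v\ra_{[n,N_{j+1}]}=\la h_{j+1},v\ra_{[-N_{j+1},-n]}+\la h_{j+1}-h_{j-5},v\ra_{[-n,n]}.
\]
Both terms are $\approx0$ by Corollary \ref{small} and the first line of \eqref{vtwo}. Summing over all $w$ bounds $\mathrm{III}$ and proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
As $Z_5=0$, Lemma \ref{step}, Corollary \ref{small} and the Cauchy--Schwarz inequality give
\[
|Z_j|\leq C_d(\log L)^d\sum_{i\geq6}\eps_i(h)\eps_i(g)\leq C_d(\log L)^d\|h\|\|g\|
\]
for all $j$. By \eqref{easy} a bound of the same form holds for $\la p_jh,g\ra_{[0,N_j]}$. Put $P=T_1\cdots T_d$. For large $j$,
\[
\la p_jh,g\ra_{[0,N_j]}=\la p(T)h,g\ra-\la P^{N_j}p(T)h,P^{N_j}g\ra,
\]
and the last term tends to zero because $\|P\|<1$. Since $h$ and $g$ are arbitrary and $L=256A$, the theorem follows.
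\end{proof}

\section{Dilations up to similarity and other applications}\label{appl}

Let $K_d(A)=C_d(1+\log A)^d$ be the constant of Theorem \ref{main}. We use two classical results on a unital subalgebra $\mathcal A$ of a $C^*$-algebra $\mathcal B$. By V.\,Paulsen's theorem (\cite{Paulsen}, Theorem 9.1), for every unital completely bounded homomorphism $\rho:\mathcal A\to B(\Hil)$ there is an invertible $S$ with $\|S\|\|S^{-1}\|\leq\|\rho\|_{cb}$ such that $S^{-1}\rho(\cdot)S$ is completely contractive. By W.\,Arveson's theorem (\cite{Arveson}), every unital completely contractive homomorphism $\mathcal A\to B(\Hil)$ is the compression of a unital $^*$-representation of $\mathcal B$.

\begin{tw}\label{dilation}
Let $T=(T_1,\ldots,T_d)$ be commuting contractions on $\Hil$ and let $A\geq1$. There exist an invertible $S\in B(\Hil)$ with $\|S\|\|S^{-1}\|\leq K_d(A)$ and commuting unitaries $U=(U_1,\ldots,U_d)$ on a Hilbert space containing $\Hil$ such that
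\[
S^{-1}T^\alpha S=P_{\Hil}U^\alpha|_{\Hil},\qquad\alpha\in\Gamma_A.
\]
In particular, if $P=T_1\cdots T_d$, then $(PT_1,\ldots,PT_d)$ is jointly similar to a tuple with a commuting unitary dilation, and the condition number of the similarity is bounded in terms of $d$ alone.
\end{tw}

\begin{proof}
The set $\Gamma_A$ is a semigroup containing $0$, so the monomials $z^\alpha$ with $\alpha\in\Gamma_A$ span a unital subalgebra of $C(\bt^d)$. By Theorem \ref{main} the homomorphism $p\mapsto p(T)$ has completely bounded norm at most $K_d(A)$ on this algebra. Apply the two results above and let $U_i$ be the image of $z_i$. For the last statement take $A=2$. As $e+e_i\in\Gamma_2$, the unitaries $U^{e+e_i}$ form the required dilation.
\end{proof}

For $d\geq3$ and large $A$ the similarity cannot be omitted. Indeed, if it could be omitted for all $A$, von Neumann's inequality would hold with constant $1$ for all polynomials divisible by $z_1\cdots z_d$. Taking $T_4=\cdots=T_d=I$, the same would be true for $d=3$. The first reduction in Section \ref{mainsec}, together with And\^o's theorem, would then give a constant valid for all polynomials in three variables, contrary to \cite{Triples}.

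\subsection*{The Schur--Agler class}

A holomorphic function $f$ on $\mathbb D^d$ belongs to the \emph{Schur--Agler class} if $\|f(T)\|\leq1$ for all commuting strict contractions $T$. By \cite{Agler} this is equivalent to the existence of positive kernels $G_1,\ldots,G_d$ with
\[
1-f(z)\overline{f(w)}=\sum_{i=1}^d(1-z_i\overline{w_i})\,G_i(z,w).
\]

\begin{cor}
If $f$ is holomorphic on $\mathbb D^d$, has eccentricity at most $A$ and satisfies $|f|\leq K_d(A)^{-1}$, then $f$ belongs to the Schur--Agler class.
\end{cor}

\begin{proof}
The product Fej\'er means of $f$ are polynomials satisfying the same two conditions. Their values at a tuple of commuting strict contractions converge in norm to $f(T)$.
\end{proof}

\subsection*{Multi-parameter semigroups}

Since the constant does not depend on the degree, Theorem \ref{main} passes to continuous parameters.

\begin{cor}
Let $(T(t))_{t\in\br_+^d}$ be a strongly continuous semigroup of contractions on a Hilbert space. Let $\omega$ be a finite complex Borel measure supported in $\{t\in\br_+^d:\max_it_i\leq A\min_it_i\}$. Then
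\[
\Big\|\int T(t)\,d\omega(t)\Big\|\leq K_d(3A)\,\sup_{\xi\in\br^d}\Big|\int e^{i\xi\cdot t}\,d\omega(t)\Big|.
\]
\end{cor}

\begin{proof}
For $s>0$ put
\[
f_s(z)=\sum_{\alpha\in\bn_0^d}z^\alpha\int\prod_{i=1}^d\Delta(t_i/s-\alpha_i)\,d\omega(t).
\]
The coefficients are absolutely summable. If $\alpha\in\spec f_s$, then for some $t$ in the cone we have $|t_i/s-\alpha_i|<1$ for all $i$. Hence $\alpha_i\leq A(\alpha_l+1)+1\leq3A\alpha_l$ whenever $\alpha_l\neq0$, and $f_s$ has eccentricity at most $3A$.

The Fourier transform of $\Delta$ is nonnegative. By the Poisson summation formula, for each $\zeta\in\bt$ the function $\tau\mapsto\sum_{a\in\bz}\Delta(\tau-a)\zeta^a$ is therefore a countable convex combination of characters of $\br$. It follows that $\|f_s\|_\infty$ is at most the supremum in the statement.

Apply Theorem \ref{main} to the Fej\'er means of $f_s$ and the contractions $T(se_1),\ldots,T(se_d)$. This gives the asserted bound for $f_s(T(se_1),\ldots,T(se_d))$. By strong continuity and dominated convergence these operators tend strongly to $\int T(t)\,d\omega(t)$ as $s\to0$.
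\end{proof}

\end{document}
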